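\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\PP{\mathbb P}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\curl{\operatorname{curl}}

\begin{document}

\title{Sharp stability times for rapidly rotating ideal fluids\\ on flat tori with generic rotation axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3-dimensional Euler equations with a Coriolis force of strength $\Omega$ on an arbitrary flat torus, where inertial waves do not disperse. For almost every rotation axis, we prove that all analytic data of unit size give solutions that stay smooth, and close to the linear flow, for a time $\Omega^{1/3-o(1)}$. The exponent is optimal: for every large $\Omega$, one of these solutions has its Sobolev norm multiplied by a power of $\Omega$ before the time $\Omega^{1/3+o(1)}$. Equivalently, for a fixed rotation and data of size $\eps$, the stability time is $\eps^{-4/3+o(1)}$. We also find the exact exponent in every Gevrey class. The lower bound comes from a normal form in two steps, and the upper bound from the instability of a plane wave through a quasi-resonant triad. With a small viscosity $\nu$, the same analysis identifies $\Omega=\nu^{-3/2+o(1)}$ as the threshold for uniform bounds.

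\medskip\noindent\emph{Keywords}: rotating Euler equations, inertial waves, small divisors, normal forms, triadic instability.
\end{abstract}

\section{Introduction and setup}

\subsection{Background and state of the art}

The subject of this paper is the time during which a fast rotation keeps a periodic incompressible flow regular. We consider
\begin{equation}\label{eq:main}
 \partial_tu+u\cdot\nabla u+\Omega\,b\times u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,
\end{equation}
on a flat 3-dimensional torus. The unit vector $b$ is the \emph{rotation axis}, $\Omega$ is large, and our main interest is the inviscid case $\nu=0$. The Coriolis term is skew-symmetric in every Sobolev space. Hence, for data of size one, energy estimates only guarantee a time of order one, whatever the value of $\Omega$. Any gain has to come from the \emph{inertial waves}, whose frequencies are $\pm\Omega\,b\cdot k/|k|$.

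In $\R^3$ these waves disperse. This was used in \cite{Dut,KLT} to prove that the lifespan tends to infinity with $\Omega$. For localized data, lifespans longer than any power of $\Omega$ were obtained in the axisymmetric class in \cite{GHPW}. Global solutions were then constructed in \cite{GPW}, and without symmetry in \cite{RT}.

On a torus there is no decay, and one has to deal with \emph{resonances} and \emph{small divisors}. The usual approach \cite{Scho,Gal,CDGG} compares the solution with that of a limit system, made of the exactly resonant triads. The closest earlier result is due to Babin, Mahalov and Nicolaenko \cite{BMN97}: for a box with nonresonant aspect ratios and an axis parallel to an edge, the Euler lifespan tends to infinity with $\Omega$. Their limit system contains the 2-dimensional Euler equations, and the comparison with it does not yield a power of $\Omega$. Related long-time results are \cite{GILT}, for analytic solutions of the primitive equations, and \cite{FFM}, for a forced 2-dimensional model. For $\nu>0$, global regularity above some threshold in $\Omega$ holds on every box \cite{BMN99} (see \cite{CS} for an approach through near resonances). On the cube, the explicit threshold of \cite{KY} is exponential in a power of $1/\nu$, whereas a polynomial one is available in $\R^3$ \cite{IT}.

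As far as we know, it has remained open whether on any flat torus the Euler lifespan grows like a \emph{power} of $\Omega$, even for analytic data, and what the true time scale of the stabilization is. We answer both questions for every flat torus and almost every axis. The stability time of analytic data turns out to be $\Omega^{1/3+o(1)}$.

The exponent has a simple heuristic explanation. A long wave forms about $R^3$ triads with waves of wave number $R$, so the smallest frequency mismatch among them is about $\Omega R^{-3}$. Energy can be exchanged when this mismatch is of order one, that is, from $R\approx\Omega^{1/3}$ on. For analytic data such waves start with amplitude $e^{-\sigma R}$, and they need a time of order $R$ to become visible.

Several ingredients of the proof are classical. The balance between analyticity and small divisors is that of Nekhoroshev theory \cite{Nek}. We use polynomial normal forms \cite{Sha}, a shrinking radius of analyticity \cite{LO}, and the helical formulas of Waleffe \cite{Wal}. A Diophantine direction was used to remove neutral modes in magnetohydrodynamics in \cite{CZZ}. The triadic instability of a plane wave is well known in physics \cite{Has,LF,BMDC}, and was treated rigorously for internal waves in \cite{BMP}. We pass from linear to nonlinear instability by the simplest case of Grenier's method \cite{Gre}, and we find quasi-resonances by a variance argument in the tradition of \cite{Schm}. The new points are a normal form that remains valid up to the wave number $\Omega^{1/3-o(1)}$, and the proof that unstable triads occur just beyond it.

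\subsection{Setup}

Let $\T$ be the quotient of $\R^3$ by any lattice, and let $\Gamma$ be its lattice of wave vectors. After a rescaling, we assume that $|k|\ge1$ for all $k\in\Gamma\setminus\{0\}$, and we write $\hat k=k/|k|$. Solutions $u=\sum_ku_ke^{ik\cdot x}$ are real and divergence-free, with zero mean. We fix $0<\theta\le1$ and an integer $s\ge11$, and use the norms
\[
 \|u\|_{H^s}^2=\sum_k|k|^{2s}|u_k|^2,\qquad \|u\|=\|u\|_{H^0},\qquad
 \|u\|_{\sigma,s}=\sum_ke^{\sigma|k|^\theta}|k|^s|u_k|.
\]
Notice that $\|u\|_{H^s}\le\|u\|_{\sigma,s}$. For $\sigma\ge0$, let $\B_\sigma$ be the set of data with $\|u_0\|_{\sigma,s}\le1$. If $\sigma>0$ these data are Gevrey of order $1/\theta$, and \emph{analytic} when $\theta=1$.

With the Leray projection $\PP$, equation~\eqref{eq:main} becomes $\partial_tu=Lu+Q(u,u)$, where
\begin{gather*}
 Lu=-\Omega\,\PP(b\times u)+\nu\Delta u,\\
 Q(u,v)=-\tfrac12\PP(u\cdot\nabla v+v\cdot\nabla u)=\tfrac12\PP(u\times\curl v+v\times\curl u).
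\end{gather*}
We use two standard facts \cite{Kat,MB}, which are not affected by the Coriolis term. First, data in $H^s$ have a unique local solution, which is smooth if the data are smooth, and which continues as long as its $H^s$ norm is bounded. Second, for smooth divergence-free fields,
\begin{equation}\label{eq:kato}
 \bigl|\langle 2Q(U,z)+Q(z,z),z\rangle_{H^s}\bigr|\le C\bigl(\|U\|_{H^{s+1}}+\|z\|_{H^s}\bigr)\|z\|_{H^s}^2.
\end{equation}
For $\nu=0$, we define the \emph{stability time} $T_*(\Omega)$ as the supremum of the times $T$ such that every $u_0\in\B_\sigma$ has a solution on $[0,T]$ with $\|u(t)\|_{H^s}\le2$.

A \emph{mode} is a pair $\alpha=(k_\alpha,\lambda_\alpha)$ with $k_\alpha\in\Gamma\setminus\{0\}$ and $\lambda_\alpha=\pm|k_\alpha|$. We put $e_\alpha=k_\alpha/\lambda_\alpha$. A \emph{triad} is a triple of modes $(\alpha,\beta,\gamma)$ with $k_\alpha+k_\beta=k_\gamma$. We denote by $K$ and $M$ the largest and the smallest of its three wave numbers, and we set
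\[
 V=e_\alpha+e_\beta-e_\gamma,\qquad S=\lambda_\alpha+\lambda_\beta+\lambda_\gamma.
\]
The small divisor of the triad is $b\cdot V$. For $\tau>3$, we write $b\in\D_\tau$ if, for some $0<\kappa\le1$, all triads satisfy the \emph{Diophantine condition}
\begin{equation}\label{eq:dioph}
 |b\cdot V|\ge\frac{\kappa\,|V|}{(KM)^\tau}\,.
\end{equation}
Each set $\D_\tau$ has full measure in the sphere (Lemma~\ref{lm:full}).

\subsection{Main result}

\begin{theorem}[main result]\label{thm:main}
Let $\nu=0$ and $\sigma>0$. On every flat torus, we have:
\begin{itemize}
\item[\rm(a)] If $b\in\D_\tau$ and $s\ge3\tau+1$, there are $c,C>0$ such that, for $\Omega$ large enough, the solution of every $u_0\in\B_\sigma$ is smooth for $0\le t\le c\,\Omega^{\theta/\tau}$, and on this interval
\[
 \|u(t)-e^{tL}u_0\|_{H^s}\le C\,\frac{1+t}{\Omega}\,.
\]
\item[\rm(b)] For almost every $b$, every $\eta>0$ and all sufficiently large $\Omega$, there is $u_0\in\B_\sigma$ whose solution satisfies $\|u(t)\|_{H^s}\ge\Omega^{(s-1)/3}$ at some time $t\le\Omega^{\theta/3+\eta}$ of its lifespan.
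\item[\rm(c)] For almost every $b$,
\[
 \lim_{\Omega\to\infty}\frac{\ln T_*(\Omega)}{\ln\Omega}=\frac\theta3\,.
\]
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item By scaling, for $\Omega=1$ and data of size $\eps$ the stability time is $\eps^{-1-\theta/3+o(1)}$. Rotating the lattice instead of the axis, we also see that the theorem holds for a vertical axis and almost every lattice.
\item Part~(a) is a lower bound for the lifespan. Part~(b) is an upper bound for the stability time only: we do not prove that any solution blows up.
\item Some condition on $b$ is needed. If $\Gamma=\Z^3$ and $b=(0,0,1)$, then
\[
 u=a\bigl(\sin x_2,\;0,\;\sin(x_1-at\sin x_2)\bigr)
\]
is a solution for every $\Omega$, and its $H^s$ norm is unbounded. So $T_*(\Omega)$ stays bounded for this axis, and our results say nothing about its lifespan. An explicit axis covered by~(a) is given after Lemma~\ref{lm:full}.
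\item\label{rk:sob} Finite regularity is not enough for a power law. For $\sigma=0$, the proof of~(b) gives the same growth at a time $t\le C\ln\Omega$.
\end{enumerate}

The wave number $\Omega^{1/3}$ also governs the viscous problem. There, the critical case is the one in which it equals the dissipative wave number $\nu^{-1/2}$.

\begin{theorem}\label{thm:visc}
Let $0<\nu\le1$. On every flat torus, we have:
\begin{itemize}
\item[\rm(a)] If $b\in\D_\tau$ and $s\ge3\tau+1$, there is $C>0$ such that, for $\Omega\ge C\nu^{-\tau/2}$, the solution of every $u_0\in\B_0$ is global and satisfies $\|u(t)\|_{0,s}\le3e^{-\nu t/2}$.
\item[\rm(b)] For almost every $b$ and every $0<p<3/2$ there is $c>0$ with the following property. If $\Omega=\nu^{-p}$ and $\nu$ is small enough, the solution of some $u_0\in\B_0$ satisfies $\|u(t)\|_{H^s}\ge\Omega^c$ at some time of its lifespan.
\end{itemize}
\end{theorem}

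\medskip\noindent\textbf{\emph{Organization of the paper.}}\quad
Section~\ref{sect:triads} contains the arithmetic of triads: their coefficients, lower bounds for their small divisors, and the existence of divisors that almost attain these bounds. In Section~\ref{sect:search} we build an unstable mode on one of these quasi-resonant triads. In Section~\ref{sect:just} we construct the normal form and prove both theorems.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ may depend on $\Gamma$, $b$, $\tau$, $s$, $\theta$, on the radius of the data and on other fixed parameters. They never depend on $\Omega$, $\nu$ or the frequency cutoffs. The sphere carries its uniform probability measure, for which $\{b:|b\cdot n|\le\delta\}$ has measure $\delta$ whenever $|n|=1$ and $\delta\le1$.

\section{Triads of inertial waves}\label{sect:triads}

\subsection{Interaction coefficients}

For each mode, let $h_\alpha\in\mathbb C^3$ be a unit vector with $ie_\alpha\times h_\alpha=h_\alpha$. Up to a phase,
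\begin{equation}\label{eq:h}
 h_\alpha=\tfrac1{\sqrt2}\,(n+i\,e_\alpha\times n)
\end{equation}
for any real unit vector $n\perp e_\alpha$. The fields $h_\alpha e^{ik_\alpha\cdot x}$ form an orthonormal basis of the complex divergence-free fields with zero mean. They are eigenfields of $\curl$ and of $L$, with respective eigenvalues $\lambda_\alpha$ and
\[
 L_\alpha=i\Omega\,b\cdot e_\alpha-\nu|k_\alpha|^2.
\]
In this basis $Q(u,v)_\gamma=\sum_{\alpha,\beta}Q^\gamma_{\alpha\beta}u_\alpha v_\beta$, where the sum runs over triads and
\begin{equation}\label{eq:Q}
 Q^\gamma_{\alpha\beta}=\tfrac12(\lambda_\beta-\lambda_\alpha)\,g,\qquad g=\det(h_\alpha,h_\beta,\bar h_\gamma).
\end{equation}
The first formula of the next lemma is Waleffe's \cite{Wal}. The second one shows that triads with $V=0$, which are resonant for every axis, do not interact.

\begin{lemma}\label{lm:coef}
For every triad,
\[
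 |g|=\frac{|k_\alpha\times k_\beta|\,|S|}{2\sqrt2\,|\lambda_\alpha\lambda_\beta\lambda_\gamma|}\,,\qquad
 |Q^\gamma_{\alpha\beta}|=\frac{|S|\,|V\times e_\gamma|}{4\sqrt2}\le|S|\min(1,|V|).
\]
\end{lemma}

\begin{proof}
Use~\eqref{eq:h} with a vector $n$ orthogonal to the three wave vectors. When the determinant is expanded, only the terms containing $n$ exactly once survive. Since $k_\alpha\times k_\gamma=k_\alpha\times k_\beta=-k_\beta\times k_\gamma$, we get
\[
 2\sqrt2\,g=n\cdot(e_\beta\times e_\gamma-e_\alpha\times e_\gamma-e_\alpha\times e_\beta)
 =-\frac{n\cdot(k_\alpha\times k_\beta)\,S}{\lambda_\alpha\lambda_\beta\lambda_\gamma}\,.
\]
In the same way,
\[
 V\times e_\gamma=(e_\alpha+e_\beta)\times e_\gamma=\frac{(\lambda_\beta-\lambda_\alpha)\,k_\alpha\times k_\beta}{\lambda_\alpha\lambda_\beta\lambda_\gamma}\,.
\]
This vector has length at most $\min(2,|V|)$, and~\eqref{eq:Q} gives the result.
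\end{proof}

\subsection{Lower bounds for the small divisors}

\begin{lemma}\label{lm:full}
For every $\tau>3$, almost every $b$ belongs to $\D_\tau$.
\end{lemma}

\begin{proof}
A triad is determined, up to a bounded number of choices, by its longest and its shortest wave vectors. Hence the sum of $(KM)^{-\tau}$ over all triads is finite. A given triad violates~\eqref{eq:dioph} on a set of measure at most $\kappa(KM)^{-\tau}$. So the exceptional set has measure $O(\kappa)$, and we let $\kappa\to0$.
\end{proof}

\noindent{\bf Remark.}\ \ For $\Gamma=\Z^3$, the direction of $(1,2^{1/3},2^{2/3})$ belongs to $\D_{72}$. Indeed, the coordinates of $Y=\lambda_\alpha\lambda_\beta\lambda_\gamma V$ are algebraic integers in a field whose degree divides~8, and their conjugates are $O(K^3)$. If $V\ne0$, then $Y_1+2^{1/3}Y_2+2^{2/3}Y_3$ is a nonzero algebraic integer of degree at most~24. Its modulus is therefore at least $cK^{-69}$, while $|Y|\le3K^3$.

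\medskip
Now fix $b\in\D_\tau$ and put $A=12\cdot2^\tau/\kappa$. We say that a triad is of \emph{type~1} if $|S|>AM^{2\tau+1}$, and of \emph{type~0} otherwise. Type~1 describes the transport of a short wave by a long one: it loses a derivative, but its divisor is harmless. Type~0 contains the dangerous divisors, but loses no derivative.

\begin{lemma}\label{lm:types}
For every triad with $Q^\gamma_{\alpha\beta}\ne0$ we have $b\cdot V\ne0$, and
\[
 \begin{array}{lll}
 |Q^\gamma_{\alpha\beta}|\le3K, & |Q^\gamma_{\alpha\beta}|\le CKM^{2\tau}\,|b\cdot V| &\text{for type 1},\\[4pt]
 |Q^\gamma_{\alpha\beta}|\le AM^{2\tau+1},\quad & |Q^\gamma_{\alpha\beta}|\le CK^\tau M^{3\tau+1}\,|b\cdot V|\quad &\text{for type 0}.
 \end{array}
\]
\end{lemma}

\begin{proof}
For type~0, combine Lemma~\ref{lm:coef} with~\eqref{eq:dioph}. For type~1, we have $|Q^\gamma_{\alpha\beta}|\le|S|\le3K$, so it is enough to prove that $|b\cdot V|\ge cM^{-2\tau}$.

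Let $k$ be the shortest wave vector. The other two modes have values of $\lambda$ with the same sign, since otherwise $|S|\le2M$. From the inequality $|\hat x-\hat y|\le2|x-y|/\max(|x|,|y|)$ we deduce that $V=\pm\hat k+E$, with
\[
 |E|\le2M/K\le6A^{-1}M^{-2\tau}.
\]
On the other hand, \eqref{eq:dioph} applied to the wave vectors $k,k,2k$ gives
\[
 |b\cdot\hat k|\ge\kappa(2M^2)^{-\tau}=12A^{-1}M^{-2\tau}.
\]
Hence $|b\cdot V|\ge6A^{-1}M^{-2\tau}$.
\end{proof}

\subsection{Existence of quasi-resonant triads}

Next we show that the factor $K^{-\tau}$ in~\eqref{eq:dioph} cannot be improved beyond $K^{-3}$, at any scale. We start with a count of almost parallel lattice vectors.

\begin{lemma}\label{lm:pairs}
For $R,\ell\ge1$, the number of pairs $z,z'\in\Gamma$ with $R\le|z|,|z'|\le2R$ and $|z\times z'|\le\ell$ is $O(R^3+R^2\ell^2)$.
\end{lemma}

\begin{proof}
After a linear change we may assume that $\Gamma=\Z^3$, $cR\le|z|,|z'|\le CR$ and $|z\times z'|\le C\ell$. A collinear pair consists of multiples of a primitive vector $p$. The number of such pairs is at most $\sum_{|p|\le CR}C(R/|p|)^2=O(R^3)$.

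For any other pair, $z\times z'$ is a nonzero multiple of a primitive vector $q$ with $|q|\le C\ell$. Fix such a $q$. The plane lattice $\Z^3\cap q^\perp$ has covolume $|q|$, and it has a basis of length $O(R)$ because it contains $z$ and $z'$. Thus there are $O(R^2/|q|)$ choices for $z$.

Write $z=jp$, with $p$ primitive and $j\ge1$. The plane lattice is a union of lines parallel to $p$, indexed by $i\in\Z$, on which $|z\times z'|=|i|\,j\,|q|$. Only $O(\ell/(j|q|))$ indices $i\ne0$ are admissible. Each line contains $O(R/|p|)=O(j)$ points of length at most $CR$. This leaves $O(\ell/|q|)$ choices for $z'$. Summing $R^2\ell/|q|^2$ over $|q|\le C\ell$, we obtain $O(R^2\ell^2)$.
\end{proof}

Given $m\in\Gamma\setminus\{0\}$ and a large $\xi\in\Gamma$, consider the triad
\begin{equation}\label{eq:triad}
 \alpha=(m,|m|),\qquad\beta=(\xi,-|\xi|),\qquad\gamma=(\xi+m,|\xi+m|).
\end{equation}
Its vector $V$ is $V(\xi)=\hat m-\hat\xi-\widehat{\xi+m}$.

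\begin{proposition}\label{prop:quasi}
Almost every $b$ has the following property. For all $m\in\Gamma\setminus\{0\}$ and $\eta>0$, and for every sufficiently large power of two $R$, there is $\xi\in\Gamma$ with
\[
 R/3\le|\xi|\le2R,\qquad|b\cdot V(\xi)|\le3R^{-3+\eta}.
\]
\end{proposition}

\begin{proof}
By countability we may fix $m$ and $\eta<1$. We may also fix a unit vector $n_*$ and restrict $b$ to the band $|b\cdot n_*|\le\sin(\pi/12)$, since finitely many such bands cover the sphere.

The map $\Psi(y)=(\hat m-2y)/|\hat m-2y|$ is a diffeomorphism of the sphere: up to sign, it is the radial projection from the interior point $\hat m/2$. Let $\mathcal Z$ be the set of $z\in m+2\Gamma$ such that $R\le|z|\le2R$ and $\Psi(\hat z)$ makes an angle at most $\pi/6$ with $n_*$. For $z\in\mathcal Z$ put $\xi=(z-m)/2$ and $n_z=V(\xi)/|V(\xi)|$. The first order terms cancel in $\widehat{z-m}+\widehat{z+m}$, so
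\[
 n_z=\Psi(\hat z)+O(R^{-2}).
\]
For a pair in $\mathcal Z$, let $d=|n_z\times n_{z'}|$. The angle between $n_z$ and $n_{z'}$ is acute, so $|\hat z-\hat z'|\le C(d+R^{-2})$. By Lemma~\ref{lm:pairs},
\begin{equation}\label{eq:count}
 \#\{(z,z')\in\mathcal Z^2:d\le x\}\le C(R^3+R^6x^2),\qquad x\ge0.
\end{equation}

We are going to compare the functions
\[
 X_\delta(b)=\frac1\delta\,\#\{z\in\mathcal Z:|b\cdot n_z|\le\delta\}
\]
for the two widths $\delta=R^{-3+\eta}$ and $\rho=R^{-1/2}$. Consider the points $y\in\R^3$ with $1.1R\le|y|\le1.9R$, such that $|b\cdot\Psi(\hat y)|\le\rho/2$ and $\Psi(\hat y)$ makes an angle at most $\pi/8$ with $n_*$. They fill a volume at least $cR^3\rho$. Each of them is at distance $O(1)$ from a point of $m+2\Gamma$, and this point is counted in $X_\rho$. Hence, uniformly in the band,
\begin{equation}\label{eq:Xrho}
 X_\rho(b)\ge cR^3.
\end{equation}

For a given pair, let $I_{\delta\rho}$ be the measure of $\{b:|b\cdot n_z|\le\delta,\ |b\cdot n_{z'}|\le\rho\}$ divided by $\delta\rho$. Define $I_{\delta\delta}$ and $I_{\rho\rho}$ likewise. Then
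\[
 \int(X_\delta-X_\rho)^2\,db=\sum_{z,z'}(I_{\delta\delta}-2I_{\delta\rho}+I_{\rho\rho}).
\]
If $d>0$, the law of $(x_1,x_2)=(b\cdot n_z,b\cdot n_{z'})$ has density $(2\pi d)^{-1}(1-|b'|^2)^{-1/2}$. Here $b'$ is the projection of $b$ on the plane of $n_z$ and $n_{z'}$, and $|b'|\le(|x_1|+|x_2|)/d$.

Thus, for $d\ge4\rho$, each of the three quantities $I$ equals $\frac2{\pi d}(1+O(\rho^2/d^2))$, and the summand is $O(\rho^2/d^3)$. For $d<4\rho$ we discard the negative term. The same density gives $I_{\delta\delta}\le C/d$ if $d\ge4\delta$, and we always have $I_{\delta\delta}\le1/\delta$ and $I_{\rho\rho}\le1/\rho$. So the summand is at most $C/\max(d,\delta)$. Adding over dyadic ranges of $d$ by means of~\eqref{eq:count}, we find
\[
 \int(X_\delta-X_\rho)^2\,db\le C\Bigl(\frac{R^3}\delta+R^6\rho\Bigr)=CR^6\bigl(R^{-\eta}+R^{-1/2}\bigr).
\]
By~\eqref{eq:Xrho}, the part of the band where $X_\delta=0$ has measure $O(R^{-\eta}+R^{-1/2})$. This is summable over the powers of two. The Borel--Cantelli lemma and the bound $|V|\le3$ complete the proof.
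\end{proof}

\section{Searching for the instability}\label{sect:search}

In this section $L$ denotes the inviscid operator, $b$ has the property of Proposition~\ref{prop:quasi}, and $o(1)$ refers to $\Omega\to\infty$.

\subsection{A plane wave and its resonant pair}

Fix $m\in\Gamma$ with $|b-\hat m|\le1/20$, and put $\omega=b\cdot\hat m\ge0.99$. With $\alpha=(m,|m|)$, consider the plane wave
\[
 W(t,x)=a\,h_\alpha e^{i(m\cdot x+\Omega\omega t)}+\text{c.c.},
\]
where the amplitude $a>0$ is fixed so that $\|W\|_{\sigma,s}\le1/2$. Since $\curl W=|m|W$, we have $Q(W,W)=0$. Hence $e^{-\nu|m|^2t}W$ is an exact solution of~\eqref{eq:main}. At each point, $\nabla W$ is the tensor product of $m$ with a vector of length $\sqrt2\,a$ orthogonal to $m$. Therefore
\begin{equation}\label{eq:strain}
 |(y\cdot\nabla W)\cdot y|\le\Lambda|y|^2\quad\text{for }y\in\R^3,\qquad\Lambda:=a|m|/\sqrt2.
\end{equation}

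Fix $0<\eta<1/10$. Let $R$ be the power of two with
\begin{equation}\label{eq:R}
 \Omega^{1/3+\eta}\le R<2\,\Omega^{1/3+\eta},
\end{equation}
and let $\xi$ be given by Proposition~\ref{prop:quasi}. Since $(1/3+\eta)(3-\eta)>1$, we have
\begin{equation}\label{eq:small}
 \Omega\,b\cdot V(\xi)=o(1),\qquad R^2/\Omega=o(1).
\end{equation}
In particular $b\cdot\hat\xi=\omega/2+o(1)$. So the angle $\varphi$ between $m$ and $\xi$ satisfies $0.4\le\cos\varphi\le0.6$, and
\begin{equation}\label{eq:f}
 f:=\tfrac12\sin\varphi\,(1+\cos\varphi)\in[0.64,\,0.65],\qquad|\xi+nm|\ge R/4\quad\text{for all }n\in\Z.
\end{equation}

\subsection{The unstable mode}

The growth rate that we find is larger than $\Lambda/2$. This is what will allow us to control the nonlinear terms by a plain energy estimate.

\begin{proposition}\label{prop:mode}
For $\Omega$ large enough, the equation $\partial_tv=Lv+2Q(W,v)$ has a real solution with Fourier support in $|k|\ge R/4$, such that $\|v(t)\|=e^{\mu_0t}$ with $0.6\Lambda\le\mu_0\le\Lambda$. For any fixed $\sigma',j\ge0$ it satisfies
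\begin{equation}\label{eq:vnorm}
 \|v(t)\|_{\sigma',j}\le CR^je^{\sigma'|\xi|^\theta}\|v(t)\|.
\end{equation}
\end{proposition}

\begin{proof}
We look for a complex solution of the form
\[
 e^{\mu t}\sum_{n\in\Z}y_n\,e^{i((\xi+nm)\cdot x+n\Omega\omega t)},\qquad y_n\cdot(\xi+nm)=0.
\]
This leads to an eigenvalue problem $\mu y=(i\Omega D+J)y$ in $\ell^2$. The operator $D$ is diagonal on the modes $(\xi+nm,\pm|\xi+nm|)$, with real entries
\[
 D_{n,\pm}=\pm b\cdot\widehat{\xi+nm}-n\omega.
\]
The operator $J$ comes from $-\PP(W\cdot\nabla v+v\cdot\nabla W)$, and only couples neighbouring values of $n$. As $h_\alpha\cdot m=0$, the transport factor $h_\alpha\cdot(\xi+nm)$ does not depend on $n$. Hence
\begin{equation}\label{eq:J}
 |(Jy)_n|\le CR\,(|y_{n-1}|+|y_{n+1}|).
\end{equation}

The modes $\beta$ and $\gamma$ of~\eqref{eq:triad} have indices $(0,-)$ and $(1,+)$, and $D_\gamma-D_\beta=-b\cdot V(\xi)$. For $|n|\le3$ we have
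\[
 D_{n,+}-D_\beta=(1-n)\omega+o(1),\qquad D_{n,-}-D_\beta=-n\omega+o(1).
\]
For $|n|\ge4$ we have $|D_{n,\pm}-D_\beta|\ge4\omega-2$. Thus all entries other than $D_\beta$ and $D_\gamma$ are at distance at least $1/2$ from $D_\beta$.

Write $\mu=i\Omega D_\beta+\zeta$ with $|\zeta|\le\Lambda$. By~\eqref{eq:small} and~\eqref{eq:J}, the block of $\mu-i\Omega D-J$ orthogonal to the modes $\beta,\gamma$ has an inverse of norm at most $4/\Omega$. Eliminating this block, we see that $\mu$ is an eigenvalue if
\begin{equation}\label{eq:det}
 \det\left[\begin{pmatrix}\zeta&-J_{\beta\gamma}\\-J_{\gamma\beta}&\zeta+i\Omega\,b\cdot V(\xi)\end{pmatrix}+O(R^2/\Omega)\right]=0,
\end{equation}
where the error term is analytic in $\zeta$.

The conjugate part of $W$ lies on the mode $(-m,|m|)$, with vector $\bar h_\alpha$. Then~\eqref{eq:Q} gives
\[
 J_{\gamma\beta}=-a\,(|\xi|+|m|)\,g,\qquad J_{\beta\gamma}=-a\,(|\xi+m|-|m|)\,\bar g.
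\]
For our triad $S=|m|(1+\cos\varphi)+o(1)$, and Lemma~\ref{lm:coef} gives $|g|=S\sin\varphi/(2\sqrt2\,|\xi+m|)$. So both entries have modulus $f\Lambda+o(1)$, and their product is positive. By~\eqref{eq:small}, the determinant in~\eqref{eq:det} equals $\zeta^2-f^2\Lambda^2+o(1)$, uniformly in $\zeta$. Rouch\'e's theorem provides a root $\zeta=f\Lambda+o(1)$. We put $\mu_0=\operatorname{Re}\zeta$, which satisfies the stated bounds by~\eqref{eq:f}.

Let $y$ be a unit eigenvector. For $n\ne0,1$, the eigenvalue equation and~\eqref{eq:J} give $|y_n|\le(CR/\Omega)(|y_{n-1}|+|y_{n+1}|)$. By iteration,
\[
 |y_n|\le(CR/\Omega)^{|n|-1},\qquad n\ne0.
\]
Since $R/\Omega\to0$ and $|\xi+nm|^\theta\le|\xi|^\theta+|nm|^\theta$, this implies~\eqref{eq:vnorm}. Finally, we add the complex conjugate solution and normalize. The two Fourier supports are disjoint, because $\xi$ is not parallel to $m$.
\end{proof}

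\section{Justification of the estimates}\label{sect:just}

\subsection{Normal form of the truncated equations}

Here we assume that $b\in\D_\tau$ and $s\ge3\tau+1$. For any radius $\sigma'\ge0$ we abbreviate $|u|_j=\|u\|_{\sigma',s+j}$. No constant in this subsection depends on $\sigma'$.

We say that a symmetric bilinear operator $B$, given by a sum over triads, has \emph{order} $d\ge0$ and \emph{size} $a$ if its coefficients are bounded by $aK^dM^s$. In a triad, $K\le2\max(|k_\alpha|,|k_\beta|)$, $M\le\min(|k_\alpha|,|k_\beta|)$ and $|k_\gamma|^\theta\le|k_\alpha|^\theta+|k_\beta|^\theta$. Hence, for $j\ge0$,
\begin{equation}\label{eq:tame}
 |B(u,v)|_j\le C_{j,d}\,a\,\bigl(|u|_{j+d}\,|v|_0+|u|_0\,|v|_{j+d}\bigr).
\end{equation}
For instance, $Q$ has order~1 and size $C$, by Lemma~\ref{lm:types}.

Let $P_N$ be the projection on the wave vectors with $|k|\le N$. We work with the truncated equation
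\begin{equation}\label{eq:gal}
 \dot U=LU+P_NQ(U,U),\qquad U(0)=P_Nu_0,
\end{equation}
whose solutions are global by the energy inequality. The next result shows that, in suitable variables, the nonlinearity is no stronger than a viscosity of order $\Omega^{-2/\tau}$.

\begin{proposition}\label{prop:nf}
There are $\eps_0,C_1>0$ with the following property. Assume that $N_0:=(\eps_0\Omega)^{1/\tau}\ge1$, and let $N\ge N_0$ and $\nu\ge0$. There is a polynomial map $U\mapsto w$ of the range of $P_N$ into itself, independent of $\sigma'$, such that along~\eqref{eq:gal}, whenever $|U|_0\le4$,
\[
 |w-U|_j\le\tfrac12|U|_j\quad(0\le j\le2),\qquad|\dot w-Lw|_0\le C_1N_0^{-2}\,|U|_2.
\]
\end{proposition}

\begin{proof}
Let $Q_0$ be the part of $Q$ formed by the triads of type~0 with $K\le N_0$. Let $Q_1$ be the part formed by the triads of type~1 with $K\le\min(N,N_0^2)$. We write
\[
 P_NQ(U,U)=G+F,\qquad G=Q_0(U,U)+Q_1(U,U).
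\]
By Lemma~\ref{lm:types}, the triads left in $F$ have coefficients at most $CN_0^{-2}K^2M^s$. Thus $|F|_0\le CN_0^{-2}|U|_2$.

For $i=0,1$, define $B_i$ by dividing each nonzero coefficient of $Q_i$ by $L_\alpha+L_\beta-L_\gamma$. Then
\begin{equation}\label{eq:hom}
 2B_i(u,Lu)-LB_i(u,u)=Q_i(u,u).
\end{equation}
The imaginary part of the denominator is $\Omega\,b\cdot V$. So Lemma~\ref{lm:types} gives the following, for $\eps_0\le1$:
\begin{itemize}
\item $Q_0$ has order 0 and $Q_1$ has order 1, both with size $C$;
\item $B_1$ has order 1 and size $C/\Omega$, and also order 0 and size $CN_0^2/\Omega\le C\eps_0$;
\item $B_0$ has order 2 and size $CN_0^{\tau-2}/\Omega\le CN_0^{-2}$, and also order 0 and size $C\eps_0$.
\end{itemize}
We remove the two types one after the other, setting
\[
 v=U-B_1(U,U),\qquad w=v-B_0(v,v).
\]
The order of the steps matters: it prevents the worst divisors from multiplying the derivative lost by the transport. The bounds of order 0 give $|v-U|_j+|w-v|_j\le C\eps_0|U|_j$, and we fix $\eps_0$ so that $C\eps_0\le1/2$.

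By~\eqref{eq:hom}, we have $\dot v=Lv+Q_0(v,v)+F_1$ with
\[
 F_1=F+Q_0\bigl(U+v,B_1(U,U)\bigr)-2B_1(U,G)-2B_1(U,F).
\]
The second term has norm at most $C\Omega^{-1}|U|_1$, and the last one at most $C|F|_0$. For the third term we use $|G|_j\le C|U|_0|U|_{j+1}$ and the Cauchy--Schwarz inequality $|U|_1^2\le|U|_0|U|_2$, which give
\[
 |B_1(U,G)|_0\le C\Omega^{-1}\bigl(|U|_1|G|_0+|U|_0|G|_1\bigr)\le C\Omega^{-1}|U|_2.
\]
As $\Omega^{-1}\le N_0^{-2}$, we conclude that $|F_1|_0\le CN_0^{-2}|U|_2$.

Applying~\eqref{eq:hom} again, we obtain
\[
 \dot w-Lw=F_1-2B_0(v,F_1)-2B_0\bigl(v,Q_0(v,v)\bigr).
\]
The bound of order 0 gives $|B_0(v,F_1)|_0\le C|F_1|_0$. The bound of order 2, together with $|Q_0(v,v)|_j\le C|v|_0|v|_j$, gives $|B_0(v,Q_0(v,v))|_0\le CN_0^{-2}|v|_2$. This proves the proposition.
\end{proof}

\subsection{Stability of all solutions}

The norms of $w$ below are locally Lipschitz in time, and the differential inequalities hold almost everywhere.

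\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $N=N_0$ in~\eqref{eq:gal}, and use the time-dependent radius $\sigma'=\sigma-2C_1N^{-\theta}t$. On the range of $P_N$ we have $|U|_2\le N^{2-\theta}|U|_\theta\le2N^{2-\theta}|w|_\theta$. The operator $L$ is skew-Hermitian on each Fourier coefficient. So, while $|U|_0\le4$ and $\sigma'\ge0$,
\[
 \frac d{dt}|w|_0\le-2C_1N^{-\theta}|w|_\theta+C_1N^{-2}|U|_2\le0.
\]
Initially $|w|_0\le3/2$, and hence $|U|_0\le2|w|_0\le3$. By continuity,
\begin{equation}\label{eq:Ubound}
 \|U(t)\|_{\sigma/2,s}\le3\qquad\text{for }0\le t\le\frac{\sigma N^\theta}{4C_1}\,.
\end{equation}
In particular, on this interval $U$ is uniformly bounded in each of the norms $\|\cdot\|_{0,j}$ and $\|\cdot\|_{\sigma/4,j}$.

We now compare $U$ with the true solution $u$. The difference $z=u-U$ satisfies
\[
 \partial_tz=Lz+2Q(U,z)+Q(z,z)+(1-P_N)Q(U,U).
\]
By~\eqref{eq:Ubound} and~\eqref{eq:tame}, the last term is $O(e^{-\sigma N^\theta/4})$ in $H^s$, and so is $z(0)$. While $\|z\|_{H^s}\le1$, inequality~\eqref{eq:kato} and Gronwall's lemma give
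\[
 \|z(t)\|_{H^s}\le Ce^{C_2t-\sigma N^\theta/4}.
\]
Therefore, if $c$ is small and $\Omega$ is large, $u$ exists for $t\le cN^\theta$, and there $\|z\|_{H^s}\le Ce^{-\sigma N^\theta/8}\le1/\Omega$.

It remains to compare $U$ with the linear flow. For $N=N_0$ we have $F=0$, and $B=B_0+B_1$ has order $\tau$ and size $C/\Omega$. By~\eqref{eq:hom},
\[
 \Bigl(\frac d{dt}-L\Bigr)\bigl(U-B(U,U)\bigr)=-2B\bigl(U,P_NQ(U,U)\bigr).
\]
Both $B(U,U)$ and the right hand side are $O(1/\Omega)$ in $H^s$, by~\eqref{eq:Ubound} and~\eqref{eq:tame}. Since $e^{tL}$ is an isometry of $H^s$, we get $\|U(t)-e^{tL}P_Nu_0\|_{H^s}\le C(1+t)/\Omega$. Together with the bounds for $z(t)$ and $z(0)$, this is the result, because $N^\theta=(\eps_0\Omega)^{\theta/\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visc}(a)]
Take $\sigma'=0$ and any $N\ge N_0$. If the constant in the hypothesis is large, then $N_0\ge1$ and $\nu\ge4C_1N_0^{-2}$. While $|U|_0\le4$, we have
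\[
 \frac d{dt}|w|_0\le-\nu|w|_2+2C_1N_0^{-2}|w|_2\le-\frac\nu2\,|w|_0.
\]
By continuity, $\|U(t)\|_{0,s}\le3e^{-\nu t/2}$ for all $t\ge0$, uniformly in $N$. As $N\to\infty$, a subsequence converges in $H^{s-1}$, locally uniformly in time, to a solution with the same bound. By uniqueness this is the solution of $u_0$, which is therefore global.
\end{proof}

\subsection{Growth of Sobolev norms}

We return to the notation of Section~\ref{sect:search}, and take $\sigma=0$ in the viscous case. We multiply the solution $v$ of Proposition~\ref{prop:mode} by a constant, so that
\[
 \|v(t)\|=\varrho(t):=\varrho_0e^{\mu_0t},\qquad\varrho_0=c_0R^{-s}e^{-\sigma|\xi|^\theta}.
\]
By~\eqref{eq:vnorm}, we can fix $c_0\in(0,1)$ such that $u_0=W(0)+v(0)$ belongs to $\B_\sigma$. We write its solution as
\[
 u=W^\nu+v+r,\qquad W^\nu=e^{-\nu|m|^2t}W.
\]
Then $r(0)=0$ and, with $L$ including the viscosity again,
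\[
 \partial_tr=Lr+2Q(W^\nu+v,r)+Q(r,r)+Q(v,v)+\nu\Delta v+2Q(W^\nu-W,v).
\]
By~\eqref{eq:vnorm} we have $\|\nabla v\|_{L^\infty}\le CR\varrho$ and $\|\Delta v\|\le CR^2\varrho$. Taking the $L^2$ product with $r$ and using~\eqref{eq:strain}, we obtain
\begin{equation}\label{eq:r}
 \frac d{dt}\|r\|\le(\Lambda+C_3R\varrho)\,\|r\|+C_3\,(R\varrho+\nu R^2+\nu tR)\,\varrho.
\end{equation}
Moreover, $v$ is supported in $|k|\ge R/4$, where $W$ has no harmonics. So, at any time $T$,
\begin{equation}\label{eq:inflate}
 \|r(T)\|\le\tfrac14\varrho(T)\quad\Longrightarrow\quad\|u(T)\|_{H^s}\ge cR^s\varrho(T).
\end{equation}
In the proofs below we may assume that $u$ exists up to the chosen time $T$. Otherwise its $H^s$ norm is unbounded before $T$, and the conclusions hold as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Here $\nu=0$. Define $T$ by $C_3R\varrho(T)=\Lambda/40$. For $t\le T$, inequality~\eqref{eq:r} gives
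\[
 \frac d{dt}\|r\|\le1.1\Lambda\,\|r\|+C_3R\varrho^2.
\]
Since $2\mu_0-1.1\Lambda\ge\Lambda/10$, we get $\|r(T)\|\le10\,C_3R\varrho(T)^2/\Lambda=\varrho(T)/4$. By~\eqref{eq:inflate} and~\eqref{eq:R}, for large $\Omega$,
\[
 \|u(T)\|_{H^s}\ge cR^{s-1}\ge\Omega^{(s-1)/3},\qquad T\le C(\sigma R^\theta+\ln R)\le\Omega^{\theta/3+2\eta}.
\]
As $\eta$ is arbitrary, this proves~(b). For $\sigma=0$ it gives remark~\ref{rk:sob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Lemma~\ref{lm:full}, almost every $b$ belongs to $\D_\tau$ for all $\tau\in(3,10/3]$, and for these values $s\ge3\tau+1$. Since $\|e^{tL}u_0\|_{H^s}\le1$, part~(a) gives $T_*(\Omega)\ge c\,\Omega^{\theta/\tau}$ for large $\Omega$. Part~(b) gives $T_*(\Omega)\le\Omega^{\theta/3+\eta}$. We let $\tau\to3$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visc}(b)]
Choose $\eta$ in~\eqref{eq:R} such that $2/3+2\eta<1/p$. Then there is $\eta'\in(0,1)$ with $\nu R^2\le R^{-\eta'}$ for small $\nu$. Take $T=(\eta'/2\Lambda)\ln R$. For $t\le T$ we have $R\varrho\le R^{2-s}\le R^{-\eta'}$ and $\nu tR\le\nu R^2$. So~\eqref{eq:r} gives
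\[
 \frac d{dt}\|r\|\le1.1\Lambda\,\|r\|+CR^{-\eta'}\varrho.
\]
It follows that, for small $\nu$,
\[
 \|r(T)\|\le CR^{-\eta'}Te^{1.1\Lambda T}\varrho_0=CTR^{-0.45\eta'}\varrho_0\le\tfrac14\varrho(T).
\]
By~\eqref{eq:inflate}, we conclude that $\|u(T)\|_{H^s}\ge c\,e^{\mu_0T}\ge cR^{0.3\eta'}$, which exceeds a fixed positive power of $\Omega$.
\end{proof}

\small
\begin{thebibliography}{GHPW23}

\bibitem[BMDC12]{BMDC} G.~Bordes, F.~Moisy, T.~Dauxois, and P.-P.~Cortet. Experimental evidence of a triadic resonance of plane inertial waves in a rotating fluid. \emph{Phys. Fluids}, 24:014105, 2012.

\bibitem[BMN97]{BMN97} A.~Babin, A.~Mahalov, and B.~Nicolaenko. Regularity and integrability of 3D Euler and Navier--Stokes equations for rotating fluids. \emph{Asymptot. Anal.}, 15:103--150, 1997.

\bibitem[BMN99]{BMN99} A.~Babin, A.~Mahalov, and B.~Nicolaenko. Global regularity of 3D rotating Navier--Stokes equations for resonant domains. \emph{Indiana Univ. Math. J.}, 48:1133--1176, 1999.

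\bibitem[BMP25]{BMP} R.~Bianchini, A.~Maspero, and S.~Pasquali. Instabilities of internal gravity waves in the two-dimensional Boussinesq system. Preprint, 2025.

\bibitem[CDGG06]{CDGG} J.-Y.~Chemin, B.~Desjardins, I.~Gallagher, and E.~Grenier. \emph{Mathematical Geophysics}. Oxford Univ. Press, 2006.

\bibitem[CS21]{CS} B.~Cheng and Z.N.~Sakellaris. Near resonance approximation of rotating Navier--Stokes equations. arXiv:2110.04927, 2021.

\bibitem[CZZ22]{CZZ} W.~Chen, Z.~Zhang, and J.~Zhou. Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain. \emph{Sci. China Math.}, 65:309--318, 2022.

\bibitem[Dut05]{Dut} A.~Dutrifoy. Examples of dispersive effects in non-viscous rotating fluids. \emph{J. Math. Pures Appl.}, 84:331--356, 2005.

\bibitem[FFM26]{FFM} R.~Feola, L.~Franzoi, and R.~Montalto. Long time dynamics close to large amplitude quasi-periodic traveling waves in two dimensional forced rotating fluids. arXiv:2604.09302, 2026.

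\bibitem[Gal98]{Gal} I.~Gallagher. Applications of Schochet's methods to parabolic equations. \emph{J. Math. Pures Appl.}, 77:989--1054, 1998.

\bibitem[GHPW23]{GHPW} Y.~Guo, C.~Huang, B.~Pausader, and K.~Widmayer. On the stabilizing effect of rotation in the 3d Euler equations. \emph{Comm. Pure Appl. Math.}, 76, 2023. arXiv:2010.10460.

\bibitem[GILT22]{GILT} T.-E.~Ghoul, S.~Ibrahim, Q.~Lin, and E.S.~Titi. On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations. \emph{Arch. Ration. Mech. Anal.}, 243, 2022. arXiv:2010.01740.

\bibitem[GPW23]{GPW} Y.~Guo, B.~Pausader, and K.~Widmayer. Global axisymmetric Euler flows with rotation. \emph{Invent. Math.}, 231:169--262, 2023.

\bibitem[Gre00]{Gre} E.~Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.}, 53:1067--1091, 2000.

\bibitem[Has67]{Has} K.~Hasselmann. A criterion for nonlinear wave stability. \emph{J. Fluid Mech.}, 30:737--739, 1967.

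\bibitem[IT13]{IT} T.~Iwabuchi and R.~Takada. Global solutions for the Navier--Stokes equations in the rotational framework. \emph{Math. Ann.}, 357:727--741, 2013.

\bibitem[Kat72]{Kat} T.~Kato. Nonstationary flows of viscous and ideal fluids in $\R^3$. \emph{J. Funct. Anal.}, 9:296--305, 1972.

\bibitem[KLT14]{KLT} Y.~Koh, S.~Lee, and R.~Takada. Strichartz estimates for the Euler equations in the rotational framework. \emph{J. Differential Equations}, 256:707--744, 2014.

\bibitem[KY18]{KY} N.~Kishimoto and T.~Yoneda. Global solvability of the rotating Navier--Stokes equations with fractional Laplacian in a periodic domain. \emph{Math. Ann.}, 372, 2018. arXiv:1702.07443.

\bibitem[LF96]{LF} A.~Lifschitz and B.~Fabijonas. A new class of instabilities of rotating flows. \emph{Phys. Fluids}, 8:2239--2241, 1996.

\bibitem[LO97]{LO} C.D.~Levermore and M.~Oliver. Analyticity of solutions for a generalized Euler equation. \emph{J. Differential Equations}, 133:321--339, 1997.

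\bibitem[MB02]{MB} A.J.~Majda and A.L.~Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge Univ. Press, 2002.

\bibitem[Nek77]{Nek} N.N.~Nekhoroshev. An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems. \emph{Russian Math. Surveys}, 32(6):1--65, 1977.

\bibitem[RT24]{RT} X.~Ren and G.~Tian. Global solutions to the Euler--Coriolis system. Preprint, 2024.

\bibitem[Sch60]{Schm} W.M.~Schmidt. A metrical theorem in Diophantine approximation. \emph{Canad. J. Math.}, 12:619--631, 1960.

\bibitem[Sch94]{Scho} S.~Schochet. Fast singular limits of hyperbolic PDEs. \emph{J. Differential Equations}, 114:476--512, 1994.

\bibitem[Sha85]{Sha} J.~Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.}, 38:685--696, 1985.

\bibitem[Wal92]{Wal} F.~Waleffe. The nature of triad interactions in homogeneous turbulence. \emph{Phys. Fluids A}, 4:350--363, 1992.

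\end{thebibliography}

\end{document}
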